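\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ox}{\otimes}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\hilb}{\mathbf{Hilb}}
\newcommand{\drel}{\mathbf{DRel}}
\newcommand{\prel}{\mathbf{PRel}}

\title{Nuclear and Trace Ideals by Way of Inner Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abramsky, Blute and Panangaden assert that every traced nuclear ideal in a tensored $*$-category gives rise to a trace ideal. We derive this from the elementary rules for inner products of states, using only one of the three axioms for a nuclear ideal. The statement needs a correction, since its sliding axiom is false as printed, already for Hilbert spaces. We prove the other axioms unchanged, prove sliding whenever two nuclear factors are present, and show that one factor is not enough.

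Inner products also simplify the examples. When product states separate morphisms, all the axioms for a nuclear ideal follow from a single existence condition. This covers Hilbert spaces, tame distributions (without the Schwartz kernel theorem), and a corrected category of probabilistic relations.
\end{abstract}

\section{Introduction}

A product of two Hilbert--Schmidt operators has a trace. Abramsky, Blute and Panangaden \cite{ABP} turned this fact into category theory. Their \emph{nuclear ideals} abstract the Hilbert--Schmidt maps, and their \emph{trace ideals} are a partially defined version of the traces of Joyal, Street and Verity \cite{JSV}. The central result, \cite[Theorem 8.15]{ABP}, passes from the first structure to the second, provided that the proposed trace is well defined. This theorem is our subject.

It cannot be proved exactly as printed. Its sliding axiom requires $fg$ to be trace class whenever $gf$ is, and this fails in Hilbert space. The justification offered in \cite{ABP}, namely their Lemma 5.8, concerns only the case in which $f$ and $g$ are both nuclear. We prove sliding in that case, and also when one map is trace class and the other is arbitrary. Section 7 shows that a single nuclear factor does not suffice, even if both composites are assumed to be trace class. In every other respect the theorem is proved as stated.

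The proof occupies a few lines of Section 3. Transposition turns a nuclear map into a state, states have inner products, and the trace of $a^*b$ is the inner product of $a$ with $b$. One chain of equalities then gives sliding and both involution laws together. The naturality and compactness axioms are never used.

Our second aim is to shorten the proofs that the theorem applies to the principal examples, where most of the work in \cite{ABP} lies. There the axioms are considered separately for each category, and the treatment of distributions draws on the Schwartz kernel theorem and on density and extension arguments. We check the axioms once, by comparing matrix coefficients. For Hilbert spaces and distributions this recovers the original theorems in full. The category of probabilistic relations needs a repair, which we explain in Section 6. We do not discuss the parametric traces outlined at the end of \cite{ABP}.

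The closest later work is that of Stolz and Teichner \cite{ST}. Their thick morphisms correspond to our trace class maps, and their trace property plays the role of tracedness. They need no involution, so their setting is more general; in exchange they work with thickened morphisms, defined by a coend, and with a trace pairing. Abramsky and Heunen \cite{AH} use a weaker sliding axiom, in which both composites are assumed to be trace class, and verify it for Hilbert spaces. The formula for the trace is that of \cite{ABP}. Inner products of states and monoidal well-pointedness are standard tools of categorical quantum mechanics \cite{HV}.

\section{Categorical Preliminaries}

We recall the definitions from \cite{ABP}, writing $c$ for the symmetry and $I$ for the unit.

\begin{defn}
A \emph{tensored $*$-category} is a symmetric monoidal category with two involutive monoidal functors that commute with one another. The first, $f\mapsto f^*$, is contravariant and fixes objects. The second, $f\mapsto\ov f$, is covariant. They agree on \emph{scalars}, that is, on maps $I\to I$.
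\end{defn}

Structural isomorphisms are understood to be unitary ($u^*=u^{-1}$). This is tacit in \cite{ABP} and is the usual reading of the definition; see \cite[\S 6]{GS} and \cite[\S 4]{AH}. We suppress all of them except $c$.

A \emph{state} of $A$ is a map $x\colon I\to A$. The \emph{inner product} of two states of $A$ is the scalar $\ip xy=x^*y$. Directly from the definition,
\begin{equation}\label{rules}
\ip{\ov x}{\ov y}=\ip xy^*=\ip yx,\qquad
\ip{x\ox x'}{y\ox y'}=\ip xy\ip{x'}{y'},\qquad
\ip x{fy}=\ip{f^*x}y .
\end{equation}
In particular, unitaries preserve inner products.

\begin{defn}
A \emph{nuclear ideal} is a family of subsets $\cN(A,B)\subseteq\Hom(A,B)$, closed under $\ox$, both involutions, and composition with arbitrary maps, together with bijections $\theta\colon\cN(A,B)\to\Hom(I,\ov A\ox B)$. For nuclear $f,g$ and arbitrary $p,q$ one requires:
\begin{description}
\item[(N1)] $\theta(f\ox g)=(\id\ox c\ox\id)(\theta f\ox\theta g)$ and $\theta(\ov f)=c\,\theta(f^*)=\ov{\theta f}$. Also $\theta(x)=x$ for nuclear states $x$. (As $\theta$ is onto, every state is then nuclear.)
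\item[(N2)] (Naturality) $\theta(qfp^*)=(\ov p\ox q)\,\theta f$.
\item[(N3)] (Compactness) For $f\colon A\to B$ and $g\colon B\to C$,
\[ gf=(\id_C\ox\theta(f^*)^*)\,(c\ox\id_A)\,(\theta g\ox\id_A). \]
\end{description}
\end{defn}

\section{Trace Ideals}

\begin{defn}
For nuclear maps $a,b\colon U\to B$, put $\ip ab=\ip{\theta a}{\theta b}$. A morphism is \emph{trace class} if it is a composite of two nuclear maps. We write $\cI(U)$ for the set of trace class endomorphisms of $U$. The nuclear ideal is \emph{traced} if $\ip ab$ depends only on the endomorphism $a^*b$, and in that case we define $\tr$ on $\cI(U)$ by
\[ \tr(a^*b)=\ip ab. \]
\end{defn}

These are Definitions 8.12 and 8.14 of \cite{ABP}, with a factorization $gf$ written as $a^*b$. The axioms for a \emph{trace ideal} \cite[Definition 8.11]{ABP} are as follows, for $h\in\cI(U)$ and $h'\in\cI(V)$.
\begin{description}
\item[(T1)] $\cI(U)$ is a two-sided ideal of $\Hom(U,U)$.
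\item[(T2)] (Sliding) For $f\colon U\to V$ and $g\colon V\to U$ with $gf\in\cI(U)$, we have $fg\in\cI(V)$ and $\tr(gf)=\tr(fg)$.
\item[(T3)] (Vanishing) Every scalar $s$ lies in $\cI(I)$, with $\tr s=s$. Also $h\ox\id_I\in\cI(U\ox I)$, with trace $\tr h$.
\item[(T4)] (Tensor) $h\ox h'\in\cI(U\ox V)$, with trace $\tr(h)\tr(h')$.
\item[(T5)] (Involutions) $h^*\in\cI(U)$ and $\ov h\in\cI(\ov U)$, each with trace $\tr(h)^*$.
\end{description}

\begin{thm}\label{main}
For every traced nuclear ideal, $(\cI,\tr)$ satisfies {\rm(T1)}, {\rm(T3)}, {\rm(T4)} and {\rm(T5)}. It satisfies {\rm(T2)} whenever $f$ and $g$ are both nuclear, and whenever one of them is trace class and the other is arbitrary.
\end{thm}

\begin{proof}
Each assertion that a map is trace class, including (T1), follows from the closure properties of $\cN$ and the nuclearity of scalars. It remains to compute traces.

Let $h=a^*b$ with $a,b$ nuclear. By (N1), the unitary $c$ takes $\theta(a^*)$ and $\theta(b^*)$ to $\theta(\ov a)=\ov{\theta a}$ and $\theta(\ov b)=\ov{\theta b}$. So \eqref{rules} gives
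\[ \ip{a^*}{b^*}=\ip{\ov a}{\ov b}=\ip ba=\ip ab^*, \]
that is,
\[ \tr(ab^*)=\tr(\ov h)=\tr(h^*)=\tr(h)^*. \]
This proves (T5). Since $h^*=b^*a$, it also proves sliding for the arbitrary pair of nuclear maps $a$ and $b^*$. If $f=pq$ with $p,q$ nuclear and $g$ is any map, we slide twice:
\[ \tr(gp\cdot q)=\tr(q\cdot gp)=\tr(qg\cdot p)=\tr(p\cdot qg). \]
Thus $\tr(gf)=\tr(fg)$, a conclusion symmetric in $f$ and $g$.

Let $h'=a'^*b'$. The unitary $\id\ox c\ox\id$ in (N1) does not affect inner products, so
\[ \tr(h\ox h')=\ip{a\ox a'}{b\ox b'}=\ip ab\ip{a'}{b'}, \]
which is (T4). Finally, $\tr s=\ip{\id_I}s=s$ for a scalar $s$, and the rest of (T3) is (T4) with $h'=\id_I$.
\end{proof}

\section{Nuclearity and Kernels}

We turn to the construction of nuclear ideals. The idea is to take the equation that characterizes the kernel of an integral operator as the definition of $\theta$.

\begin{defn}
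A tensored $*$-category is \emph{well-pointed} if maps $A\ox B\to C$ are equal whenever they agree on all product states $x\ox y$. A state $t$ of $\ov A\ox B$ is a \emph{kernel} of $f\colon A\to B$ if
\begin{equation}\label{kernel}
\ip{\ov x\ox y}t=\ip y{fx}\qquad\text{for all states $x$ of $A$ and $y$ of $B$.}
\end{equation}
\end{defn}

In a well-pointed category, applying $*$ shows that a state of a tensor product is determined by its inner products with product states. Taking one factor to be $I$, we see that a map $f$ is determined by the scalars $\ip y{fx}$. If its domain and codomain are tensor products, it is enough to use product states for $x$ and $y$. In particular, a map and its kernel determine each other.

\begin{thm}\label{recog}
A well-pointed tensored $*$-category has a nuclear ideal if and only if every state of every $\ov A\ox B$ is the kernel of a map $A\to B$. The ideal is then unique: it consists of the maps that have kernels, and $\theta f$ is the kernel of $f$.
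\end{thm}

\begin{proof}
In any nuclear ideal, (N2) with $p=x^*$ and $q=y^*$, together with (N1), says that $\theta f$ is a kernel of $f$. Since $\theta$ is onto, this gives necessity and uniqueness.

Conversely, suppose that the condition holds, and define $\cN$ and $\theta$ as in the statement. Then $\theta$ is a bijection, and every state is its own kernel. Let $f\colon A\to B$ have kernel $t$. By \eqref{rules} and \eqref{kernel},
\begin{align*}
\ip{\ov x\ox y}{(\ov p\ox q)t}&=\ip{q^*y}{fp^*x}=\ip y{qfp^*x},\\
\ip{\ov y\ox x}{c\,\ov t}=\ip{x\ox\ov y}{\ov t}&=\ip y{fx}^*=\ip x{f^*y}=\ip{\ov y}{\ov f\,\ov x}.
\end{align*}
So $qfp^*$, $f^*$ and $\ov f$ have the kernels $(\ov p\ox q)t$, $c\,\ov t$ and $\ov t$ respectively. If $f'$ has kernel $t'$, then by hypothesis $(\id\ox c\ox\id)(t\ox t')$ is the kernel of some map $k$, and
\[ \ip{y\ox y'}{k(x\ox x')}=\ip y{fx}\ip{y'}{f'x'}. \]
Hence $k=f\ox f'$. This establishes the closure properties, (N1) and (N2).

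For (N3), fix a state $x$ of $A$. The map $\theta(f^*)^*(\id\ox x)\colon\ov B\to I$ sends $\ov y$ to $\ip x{f^*y}^*=\ip{\ov{fx}}{\ov y}$, so it equals $(\ov{fx})^*$. If $m$ denotes the right side of (N3), it follows that
\[ \ip z{mx}=\ip{\ov{fx}\ox z}{\theta g}=\ip z{gfx} \]
for every state $z$ of $C$. Thus $m=gf$.
\end{proof}

For well-pointed categories this also answers the question, raised after Definition 5.7 of \cite{ABP}, whether a category can carry more than one nuclear structure.

\subsection{Hilbert Spaces}

Let $\hilb$ be the category of Hilbert spaces and bounded maps, with the Hilbert tensor product, adjoints and conjugate spaces. Its states are vectors.

\begin{thm}\label{hilb}
The Hilbert--Schmidt maps form a traced nuclear ideal in $\hilb$.
\end{thm}

\begin{proof}
Product vectors span a dense subspace, so $\hilb$ is well-pointed. A vector $t\in\ov H\ox K$ is the kernel of the linear map $x\mapsto(\ov x^{\,*}\ox\id)t$, whose norm is at most $\|t\|$. Thus Theorem \ref{recog} applies. Choose orthonormal bases $(e_i)$ of $H$ and $(e'_j)$ of $K$. By \eqref{kernel}, the coordinates of a kernel of $f$ are the numbers $\ip{e'_j}{fe_i}$. So $f$ has a kernel exactly when these are square summable, that is, when $f$ is Hilbert--Schmidt. For two such maps, Parseval's identity gives the absolutely convergent expansion
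\begin{equation}\label{parseval}
\ip ab=\sum_{i,j}\ip{ae_i}{e'_j}\ip{e'_j}{be_i}=\sum_i\ip{e_i}{a^*b\,e_i},
\end{equation}
which depends only on $a^*b$.
\end{proof}

The same proof works for real Hilbert spaces.

\section{Tame Distributions}

For an open subset $X$ of a Euclidean space, $\cD(X)$ denotes the space of complex test functions. For compact $K\subseteq X$, we write $\cD_K$ for the Fr\'echet subspace of those supported in $K$.

\begin{defn}[\cite{ABP}]
A distribution $f$ on $X\times Y$ is \emph{tame} if there are continuous linear maps $f_L\colon\cD(X)\to\cD(Y)$ and $f_R\colon\cD(Y)\to\cD(X)$ with
\[ f(\phi\ox\psi)=\int_Y(f_L\phi)\,\psi=\int_X\phi\,(f_R\psi). \]
These are the morphisms $X\to Y$ of $\drel$. The tensor product of objects is the cartesian product, and on morphisms one prescribes
\[ (gf)(\phi\ox\chi)=\int_Y(f_L\phi)(g_R\chi),\qquad
(f\ox f')(\phi\ox\phi'\ox\psi\ox\psi')=f(\phi\ox\psi)\,f'(\phi'\ox\psi'). \]
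The involution $*$ exchanges the two variables, and conjugation is the identity functor.
\end{defn}

To see that these prescriptions define a category we need two elementary facts. Both are standard in distribution theory (compare \cite{Hor}), and we include the proofs.

\begin{lem}\label{dist}
{\rm(i)} A distribution on $X_1\times\dots\times X_k$ that vanishes on all products $\phi_1\ox\dots\ox\phi_k$ is zero.

{\rm(ii)} If $T\colon\cD(X)\to\cD(Y)$ is continuous and linear, then so is the map $T\ox1\colon\cD(X\times Z)\to\cD(Y\times Z)$ given by $((T\ox1)\Phi)(-,z)=T(\Phi(-,z))$.
\end{lem}

\begin{proof}
(i) Let $u$ be the distribution. If $\chi$ is a product of test functions, so is $\chi e^{-i\xi\cdot x}$. The compactly supported distribution $\chi u$ therefore has Fourier transform zero, and so $\chi u=0$. We can take $\chi=1$ near any given point.

(ii) Fix compact sets $K\subseteq X$ and $M\subseteq Z$. Then $T\cD_K\subseteq\cD_L$ for some compact $L$. Otherwise we could choose $\phi_n\in\cD_K$, rescaled to tend to zero, such that no compact set contains the supports of all the $T\phi_n$; this is impossible for a convergent sequence in $\cD(Y)$.

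Let $\Phi$ be supported in $K\times M$. By Taylor's formula, $z\mapsto\Phi(-,z)$ is a smooth map into $\cD_K$, so its composite with $T$ is a smooth map into $\cD_L$. Hence $(T\ox1)\Phi$ is smooth and supported in $L\times M$, and its derivatives are $\partial_y^\alpha T(\partial_z^\beta\Phi(-,z))$. By continuity of $T$, each of these is bounded by a constant times a $C^m$ norm of $\Phi$.
\end{proof}

\begin{thm}
$\drel$ is a tensored $*$-category, and the distributions given by integration against a test function form a traced nuclear ideal in it.
\end{thm}

\begin{proof}
Suppose that $T\colon\cD(X)\to\cD(Y)$ is continuous and linear and has a continuous transpose for the integration pairing. Then
\[ f(\Phi)=\int_Y((T\ox1)\Phi)(y,y)\,dy \]
is a tame distribution with $f_L=T$, and by Lemma \ref{dist}(i) it is the only one. We may therefore identify morphisms with such operators. The prescribed composition becomes composition of operators, and $*$ becomes transposition.

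By Fubini's theorem, $f_L\ox1$ has transpose $f_R\ox1$. So $(f_L\ox1)(1\ox f'_L)$ is a morphism. It sends $\phi\ox\phi'$ to $f_L\phi\ox f'_L\phi'$, and hence is the prescribed $f\ox f'$. The unit is the one-point space. The structural isomorphisms are induced by regrouping and permuting coordinates, so they are coherent and unitary. Their naturality, the functoriality of $\ox$ and the equation $(f\ox f')^*=f^*\ox f'^*$ are evident on products of test functions, which suffices by Lemma \ref{dist}(i). Scalars are complex numbers, fixed by both involutions. Thus $\drel$ is a tensored $*$-category.

Its states are the test functions, with $\ip\phi\psi=\int\phi\psi$, and Lemma \ref{dist}(i) makes it well-pointed. For $\beta\in\cD(X\times Y)$, the operator $\phi\mapsto\int\beta(x,-)\phi(x)\,dx$ and its transpose are continuous, by differentiation under the integral sign. This morphism has kernel $\beta$, so Theorem \ref{recog} gives the nuclear ideal.

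For tracedness we follow \cite{ABP}. If $a$ and $b$ have kernels $\alpha$ and $\beta$, then $a^*b$ has kernel $k(x,x')=\int\beta(x,y)\alpha(x',y)\,dy$. So $\ip ab=\int k(x,x)\,dx$, and $k$ is determined by $a^*b$.
\end{proof}

\section{Probabilistic Relations}

The objects of $\prel$ in \cite{ABP} are Polish spaces with Borel probability measures. A morphism $(X,\mu)\to(Y,\nu)$ is a probability measure on $X\times Y$ whose marginals are absolutely continuous with respect to $\mu$ and $\nu$.

Composition uses the following form of the disintegration theorem, obtained from \cite[Theorem 10.2.2]{Dud} and the Radon--Nikodym theorem. If a finite measure $\beta$ on $Y\times Z$ has first marginal absolutely continuous with respect to $\nu$, there is a measurable family of finite measures $G(y,-)$, unique $\nu$-almost everywhere, with $\beta(B\times C)=\int_BG(y,C)\,d\nu$. One then puts
\begin{equation}\label{comp}
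(\beta\alpha)(E)=\int G\bigl(y,\{z:(x,z)\in E\}\bigr)\,d\alpha(x,y).
\end{equation}

This need not be a probability measure. For a state $\alpha$ with density $k$, the composite $\alpha^*\alpha$ has mass $\int k^2\,d\nu$, which exceeds $1$ unless $k=1$ almost everywhere. The definition must therefore be changed. One option is to fix the marginals, as in \cite{KSV}, but then each object has only one state. We instead let the morphisms of $\prel_b$ be the finite measures whose marginals are at most constant multiples of $\mu$ and $\nu$, keeping the composition \eqref{comp}. Bounded densities are used similarly in \cite{CDPP}, and the passage from measures to operators below is classical \cite{Brown}.

\begin{thm}
$\prel_b$ is a tensored $*$-category. The measures having a bounded density with respect to $\mu\times\nu$ form a traced nuclear ideal in it.
\end{thm}

\begin{proof}
By the Cauchy--Schwarz inequality, $\ip\psi{T_\alpha\phi}=\int\phi(x)\psi(y)\,d\alpha$ defines a bounded operator $T_\alpha\colon L^2(\mu)\to L^2(\nu)$ of real Hilbert spaces. It determines $\alpha$, since it determines the measures of rectangles. If a constant $M$ bounds the marginal densities of $\alpha$ and $\beta$, then $M^2$ bounds those of \eqref{comp}. Moreover $G(-,C)=T_\beta^*1_C$, so
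\[ (\beta\alpha)(A\times C)=\ip{T_\beta^*1_C}{T_\alpha1_A}, \]
and $T_{\beta\alpha}=T_\beta T_\alpha$. Diagonal measures, converses and product measures correspond to identities, adjoints and tensor products, and the structural maps come from measures on graphs of coordinate permutations. So $\prel_b$ inherits the equations of a tensored $*$-category from real Hilbert spaces, with trivial conjugation.

Its states are the bounded nonnegative measurable functions, modulo null sets. Products of indicators span a dense subspace, so it is well-pointed. A state $k$ of $X\times Y$ is the kernel of the morphism $k\cdot(\mu\times\nu)$, and Theorem \ref{recog} applies. The same $k$ is the Hilbert space kernel of the associated operator, so \eqref{parseval} proves tracedness.
\end{proof}

\begin{rem}
Tracedness fails if all densities are admitted, as they are in \cite[Theorem 8.18]{ABP}. Let $X=\{0,1\}^{\mathbb N}$ with the fair coin measure $\mu$, and let $Y$ be the set of nonempty binary words, with $\nu(w)=4^{-|w|}$. Write $[w]$ for the cylinder determined by $w$, and $w'$ for $w$ with its last letter changed. The densities $f(x,w)=2^{|w|}1_{[w]}(x)$ and $g(w,x)=2^{|w|}1_{[w']}(x)$ have marginals exactly $\mu$ and $\nu$. The sum $\sum_wf(x,w)g(w,x')\nu(w)$ is $1$ if $x\ne x'$ and $0$ if $x=x'$. This factorization of $\mu\times\mu$ thus assigns it trace $0$, whereas its factorization through the one-point space assigns it trace $1$.
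\end{rem}

\section{The Sliding Axiom}

We now justify the restriction on (T2) in Theorem \ref{main}.

\begin{prop}
In $\hilb$, any family $\cI$ satisfying {\rm(T1)--(T3)} without restriction contains every endomorphism. In particular, \cite[Theorem 8.15]{ABP} is false as printed.
\end{prop}

\begin{proof}
The composite of the zero maps $I\to H\to I$ lies in $\cI(I)$, so $0\in\cI(H)$ by (T2). Let $i_1,i_2\colon H\to H\oplus H$ be the inclusions. From $i_2^*i_1=0$ and (T2) we get $i_1i_2^*\in\cI(H\oplus H)$. By (T1), the product $(i_1i_2^*)(i_2i_1^*)=i_1i_1^*$ lies there too. A last use of (T2) gives $\id_H=i_1^*i_1\in\cI(H)$, and so $\cI(H)=\Hom(H,H)$.

The Hilbert--Schmidt ideal is traced by Theorem \ref{hilb}, but its trace class does not contain the identity of $\ell^2$.
\end{proof}

One nuclear factor does not help. Take $k=\operatorname{diag}(1/n)$ on $\ell^2$, and put $f=i_1k$ and $g=i_2^*$. Then $f$ is nuclear and $gf=0$. If $fg$ were trace class, so would be $i_1^*(fg)i_2=k$, contradicting the convergence in \eqref{parseval}.

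One might hope to retain the weaker axiom of \cite{AH}. That also fails for general traced nuclear ideals.

\begin{prop}
There is a traced nuclear ideal with maps $f,g$ such that $f$ is nuclear, $gf$ and $fg$ are trace class, and $\tr(gf)\ne\tr(fg)$.
\end{prop}

\begin{proof}
Let $R=\mathbb Q[u,v]/(uv,\,u^3+v^3)$ and $J=(u^2,v^2)$. Then $J^2=0$ and $u^3\ne0$. Call a family of elements of $R$ \emph{small} if all but finitely many of its members lie in $J$. Take sets as objects, and as morphisms the matrices over $R$ whose rows and columns are small.

A nonzero product has at most one factor in $J$. Hence the sums defining the entries of a product of two or three such matrices have finitely many nonzero terms, and multiplication is defined and associative. Products again have small rows and columns, as one sees by reducing modulo $J$. With the Kronecker product, transposition and trivial conjugation, we obtain a tensored $*$-category. The standard basis vectors show that it is well-pointed.

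A state of $X\times Y$ is a small family, and it is the kernel of the matrix with the same entries. Theorem \ref{recog} therefore gives a nuclear ideal. It is traced, because
\[ \ip ab=\sum_{i,j}a_{ji}b_{ji}=\sum_i(a^*b)_{ii}, \]
where again only finitely many terms are nonzero.

On the object $\mathbb N$, let $S$ be the shift $e_n\mapsto e_{n+1}$, so that $S^*S=\id$ and $SS^*=\id-e_0e_0^*$. Put
\[ f=u^2\,\id+v^2S,\qquad g=u\,\id+vS^*. \]
All entries of $f$ lie in $J$, so $f$ is nuclear. The relations of $R$ give $gf=0$ and $fg=u^3e_0e_0^*$. Both composites factor through $I$, so they are trace class, and their traces are $0$ and $u^3$.
\end{proof}

In this example, no extension of the trace to a larger ideal can satisfy either form of the sliding axiom.

\section{Conclusions}

The passage from nuclear ideals to trace ideals rests on one fact: transposition respects the tensor product and the involutions, up to unitaries. Sliding holds when two nuclear factors are available, and both of its clauses can fail with only one. Naturality and compactness play no part in the argument, and in well-pointed categories they follow from the existence of a map for each kernel. It would be interesting to know whether the parametric traces of \cite{ABP} admit a similar treatment.

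\end{document}
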